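\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem*{restated}{Theorem~\ref{thm:laplace}}
\newcommand{\E}{\mathbf{E}}

\title{A Short Proof of the Preference for Variance\\ in Bias-Variance Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A firm that competes to make the best prediction cares about where its error comes from. Feng, Gradwohl, Hartline, Johnsen, and Nekipelov proved that, in their bias-variance game with normal errors of unit mean square, a player strictly gains by exchanging bias for variance, whatever nonzero error her opponent realizes. Their proof rests on a two-variable inequality that takes several pages of case analysis and series expansions. We give a self-contained proof of about one page. It uses the concavity of $\tanh$ to locate the errors that additional bias makes more likely, and then reads the theorem off a table of signs. The same argument covers Laplace errors, for which the result had been observed numerically.
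\end{abstract}

\section{Introduction}

A firm that tunes a learning algorithm decides how much of its error will be systematic (bias) and how much will be noise (variance). If it pays for squared error and has no rivals, only the total matters. Suppose instead that two retailers each recommend a product, and the customer buys from the one whose recommendation fits better. Two algorithms with the same mean squared error may now earn different profits, because they differ in how often they win and in how well they do when they win.

\citet{FGHJN} formalize this situation as the \emph{bias-variance game}. Their main result (Theorem~4.1 in their paper) is that competition breaks the tie in favor of variance. The purpose of this paper is to give a simple proof of that result.

\paragraph{Overview of model and results.}
Each of two players picks a normal error distribution whose bias $\mu$ and variance $\sigma^2$ satisfy $\mu^2+\sigma^2=1$. The player whose error is smaller in magnitude earns one minus her squared error, and the other earns nothing. The theorem says that a player's expected utility is strictly decreasing in $|\mu|$, for every magnitude $a>0$ of the opponent's error.

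The original proof evaluates the expected utility in closed form and differentiates it, arriving at an inequality in $a$ and $\mu$ that mixes polynomials and exponentials. For $a<1$ the inequality is split into two cases of two conditions each, using Taylor series. For $a\geq1$ it is differentiated three more times in $a$, and four sign conditions are checked with further expansions and polynomial inequalities \citep[Appendix~B]{FGHJN}.

We differentiate the density of the absolute error, which does not involve $a$, and never evaluate the integral. Raising the bias turns out to move probability from both sides into an interval around $1$. As the total probability and the mean squared error stay fixed, this fact alone gives the theorem for every $a$. The method also proves the corresponding theorem for Laplace errors, which \citet[Section~4.4]{FGHJN} support with numerical evidence.

\paragraph{Related literature.}
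The closest work is \citet{FGHJN}, and we know of no proof of their theorem other than their own. We take from them the model, the theorem and its corollary, and the plan of differentiating in the bias while treating $\mu=1$ separately. We use none of their lemmas. Competition between algorithms was studied earlier by \citet{dueling} and \citet{BT}. More recently, \citet{DOZ} relate bias and variance to the outcomes of markets in which firms sell models at a price. In statistics, \citet{KL} compare normal estimators of equal mean squared error, as we do, but their criterion is the coverage probability of a confidence interval.

On the technical side, playing the sign changes of a function against its vanishing moments is a classical method, developed in particular by \citet{KN}. Its best-known consequence is that two distributions with equal means whose densities cross twice are ranked by all convex functions \citep[Theorem~3.A.44]{SS}. In economics, \citet{DS} use crossing conditions to study changes in risk along a parametrized family. Our proof is an application of this method. The convex ranking itself does not apply, since for $a\neq 1$ the payoff has a jump and is not convex in the squared error. The additional fact we need is that the two sign changes lie on opposite sides of the error at which a winner breaks even.

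\paragraph{Organization.}
Section~\ref{sec:model} recalls the game and records an elementary observation. Section~\ref{sec:tradeoff} gives the complete proof of the main theorem and states its Laplace analogue, which is proved in Appendix~\ref{app:laplace}. Section~\ref{sec:conclusions} concludes.

\section{Model and Preliminaries}\label{sec:model}

Let $Z$ be a random variable with mean $0$ and variance $1$. A strategy is the distribution of an error $X=\sigma Z+\mu$, where $\sigma\geq0$ and $\mu^2+\sigma^2=1$. Every strategy thus has $\E[X^2]=1$.

\begin{definition}[The Bias-Variance Game]
Two players simultaneously select strategies, and their errors are drawn independently. A player with error $x$ receives $1-x^2$ if $|x|$ is below her opponent's absolute error, and receives $0$ otherwise.
\end{definition}

When the opponent's realized absolute error is $a$, the expected utility of strategy $X$ is
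\[
u(X,a)=\E\big[(1-X^2)\,\mathbf 1\{|X|<a\}\big].
\]
A strategy is \emph{ex post dominant} in a class if it maximizes $u(\cdot,a)$ over that class for every $a$.

We will use the following standard observation.

\begin{claim}\label{claim:crossing}
Let $g$ be integrable on $(0,\infty)$ with $\int_0^\infty g=0$. Suppose that, for some $c>0$, we have $g>0$ almost everywhere on $(0,c)$ and $g<0$ almost everywhere on $(c,\infty)$. Then $\int_0^a g>0$ for every $a\in(0,\infty)$.
\end{claim}

\begin{proof}
This is clear for $a\leq c$. For $a>c$ we have $\int_0^a g=-\int_a^\infty g>0$.
\end{proof}

\section{Trading Bias for Variance}\label{sec:tradeoff}

We first prove the theorem of \citet{FGHJN}, and then turn to a second family of distributions.

\subsection{Preference for Lower Bias with Normal Errors}

\begin{theorem}[\citealp{FGHJN}]\label{thm:main}
Suppose $Z$ is standard normal, and consider strategies $X=\sigma Z+\mu$ and $X'=\tau Z+\nu$ with $\mu^2+\sigma^2=\nu^2+\tau^2=1$ and $\nu^2<\mu^2$. Then $u(X',a)>u(X,a)$ for every $a>0$.
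\end{theorem}

The idea is that the derivative of the density with respect to the bias changes sign twice, at points $\alpha<1<\beta$. If the reward for winning were $\alpha^2$ or $\beta^2$, the winner's payoff would cancel one of these sign changes, and Claim~\ref{claim:crossing} would apply. The actual reward, $1$, is a weighted average of the two.

\begin{proof}
By the symmetry of $Z$, we may take biases to be nonnegative. Fix $a>0$, and for $\mu\in[0,1]$ write $\sigma=\sqrt{1-\mu^2}$ and $U(\mu)=u(\sigma Z+\mu,a)$. We must show that $U$ is strictly decreasing. For $\mu<1$ we have $U(\mu)=\int_0^a(1-x^2)f_\mu(x)\,dx$, where
\[
f_\mu(x)=\frac{2}{\sigma\sqrt{2\pi}}\,
\exp\Big(-\frac{x^2+\mu^2}{2\sigma^2}\Big)\cosh\frac{\mu x}{\sigma^2},
\qquad x>0,
\]
is the density of $|\sigma Z+\mu|$. Let $\dot f_\mu$ be its derivative in $\mu$, with $\sigma$ varying as above. In the first two steps, $0<\mu<1$.

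\medskip\noindent\textbf{Step 1: the sign of $\dot f_\mu$.}
Logarithmic differentiation of the three factors gives
\[
\frac{\dot f_\mu(x)}{f_\mu(x)}
=\frac{\mu}{\sigma^2}-\frac{\mu(1+x^2)}{\sigma^4}
+\frac{(1+\mu^2)x}{\sigma^4}\tanh\frac{\mu x}{\sigma^2}
=\frac{x\,q(x)}{\sigma^4},
\]
where
\[
q(x)=(1+\mu^2)\tanh\frac{\mu x}{\sigma^2}-\mu x-\frac{\mu^3}{x}.
\]
The function $q$ is a sum of three concave functions on $(0,\infty)$, and it tends to $-\infty$ at both ends. For $t>0$, the inequality $\sinh t>t$ is equivalent to $\tanh t>t/\sqrt{1+t^2}$, which at $t=\mu/\sigma$ reads
\begin{equation}\label{eq:tanh}
\tanh(\mu/\sigma)>\mu.
\end{equation}
As $\sigma<1$, it follows that $q(1)=(1+\mu^2)\big(\tanh(\mu/\sigma^2)-\mu\big)>0$. Hence there are $0<\alpha<1<\beta$ such that $q$, and therefore $\dot f_\mu$, is positive on $(\alpha,\beta)$ and negative outside $[\alpha,\beta]$.

\medskip\noindent\textbf{Step 2: the sign of $U'$.}
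Both $\int_0^\infty f_\mu\,dx$ and $\int_0^\infty x^2f_\mu\,dx$ equal $1$ for every $\mu$. Differentiating,\footnote{We have $f_\mu(x)\leq\sigma^{-1}e^{x-x^2/2}$ and $|xq(x)|\leq(1+x)^2$. So $f_\mu$ and $|\dot f_\mu|$ are at most $\sigma^{-5}(1+x)^2e^{x-x^2/2}$. By dominated convergence, $U$ is continuous on $[0,1)$, and each differentiation under the integral sign in this step is valid.} we get $\int_0^\infty(x^2-r)\dot f_\mu\,dx=0$ for every constant $r$. By Step~1, the signs are as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{r|ccc}
 & (0,\alpha) & (\alpha,\beta) & (\beta,\infty)\\ \hline
\dot f_\mu & - & + & -\\
(x^2-\alpha^2)\,\dot f_\mu & + & + & -\\
(x^2-\beta^2)\,\dot f_\mu & + & - & -
\end{array}
\]
Claim~\ref{claim:crossing} applies to each of the last two rows, so $\int_0^a(x^2-r)\dot f_\mu\,dx$ is positive at $r=\alpha^2$ and at $r=\beta^2$. Being affine in $r$, it is also positive at the intermediate value $r=1$, where it equals $-U'(\mu)$. Thus $U'<0$ on $(0,1)$, and $U$ is strictly decreasing on $[0,1)$.

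\medskip\noindent\textbf{Step 3: the endpoint.}
At $\mu=1$ the error is always $1$, so $U(1)=0$. For $0\leq\mu<1$, Claim~\ref{claim:crossing} with $g=(1-x^2)f_\mu$ and $c=1$ gives $U(\mu)>0$.
\end{proof}

The dominance result of \citet{FGHJN} follows at once, since all strategies earn $0$ when $a=0$.

\begin{corollary}
In any class of normal strategies with $\mu^2+\sigma^2=1$, a strategy that minimizes $|\mu|$ is ex post dominant.
\end{corollary}

Step~2 also gives the strict negativity of the derivative on $(0,1)$, which is the form of the result used by \citet[Section~4.2]{FGHJN} when the total error is not constant.

\subsection{Preference for Lower Bias with Laplace Errors}

Apart from symmetry and regularity, Steps~2 and~3 use only two properties of the strategies: the second moment is $1$, and $\dot f_\mu$ has the signs found in Step~1. To treat Laplace errors, it is therefore enough to redo Step~1.

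\begin{theorem}\label{thm:laplace}
Theorem~\ref{thm:main} remains true when $Z$ has the Laplace distribution with mean $0$ and variance $1$.
\end{theorem}

The calculation appears in Appendix~\ref{app:laplace}.

\section{Conclusions}\label{sec:conclusions}

The preference for variance has a simple source. With total error fixed, bias draws a player's absolute error toward $1$, where a win is worth nothing. The proof also shows why it matters that the reward equals the total error: this is what places the reward between $\alpha^2$ and $\beta^2$ at every level of bias. For other rewards, \citet{FGHJN} find numerically that the ex post preference can fail while the preference in expectation over the opponent's error survives. We have not proved that statement, and it would be interesting to know whether it has an equally short explanation.

\appendix
\section{Proof of Theorem~\ref{thm:laplace}}\label{app:laplace}

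\begin{restated}
Theorem~\ref{thm:main} remains true when $Z$ has the Laplace distribution with mean $0$ and variance $1$.
\end{restated}

\begin{proof}
Keep the notation from the proof of Theorem~\ref{thm:main}, and put $k=\sqrt2/\sigma$. For $0\leq\mu<1$ the error has density $\frac k2e^{-k|x-\mu|}$, so its absolute value has density
\[
f_\mu(x)=
\begin{cases}
ke^{-k\mu}\cosh(kx), & 0<x\leq\mu,\\
ke^{-kx}\cosh(k\mu), & x>\mu.
\end{cases}
\]
Let $0<\mu<1$. The derivatives of $k$ and $k\mu$ with respect to $\mu$ are $k\mu/\sigma^2$ and $k/\sigma^2$. Hence
\[
s(x):=\sigma^2\,\frac{\dot f_\mu(x)}{f_\mu(x)}=
\begin{cases}
\mu-k+k\mu x\tanh(kx), & 0<x<\mu,\\
\mu-k\mu x+k\tanh(k\mu), & x>\mu.
\end{cases}
\]
On $(0,\mu)$ the function $s$ increases strictly from $\mu-k<0$. Let $\alpha$ be its zero in that interval, or let $\alpha=\mu$ if there is none. On $(\mu,\infty)$ it is affine with negative slope, and $s(1)=\mu+k(\tanh(k\mu)-\mu)>0$ by \eqref{eq:tanh}, so it vanishes at a single point $\beta>1$. Thus $0<\alpha<1<\beta$ and, apart from the point $x=\mu$, the function $\dot f_\mu$ is positive on $(\alpha,\beta)$ and negative outside $[\alpha,\beta]$. This is the conclusion of Step~1.

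It remains to check regularity. For each $x$, the map $\mu\mapsto f_\mu(x)$ is continuous on $[0,1)$ and continuously differentiable except at $\mu=x$. Since $f_\mu(x)\leq ke^{1-x}$ and $|s(x)|\leq k(2+x)$, both $f_\mu(x)$ and its difference quotients in $\mu$ are bounded by a constant multiple of $(2+x)e^{-x}$ when $\mu$ ranges over a compact subinterval of $[0,1)$. Dominated convergence then gives the continuity of $U$ on $[0,1)$ and permits differentiation under the integral sign. Steps~2 and~3 now apply unchanged.
\end{proof}

\end{document}
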